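\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{remarks}[lemma]{Remarks}
\newtheorem{example}[lemma]{Example}

\newcommand{\nc}{\newcommand}
\nc{\rmkend}{\hfill\ensuremath{\triangledown}}
\nc{\C}{\mathbb{C}}\nc{\Q}{\mathbb{Q}}\nc{\Z}{\mathbb{Z}}
\nc{\F}{\mathbb{F}}\nc{\A}{\mathbb{A}}\nc{\KK}{\mathbb{K}}
\nc{\g}{\mathfrak{g}}\nc{\n}{\mathfrak{n}}\nc{\fk}{\mathfrak{k}}
\nc{\ft}{\mathfrak{t}}\nc{\fL}{\mathfrak{L}}\nc{\fv}{\mathfrak{v}}
\nc{\gfin}{\mathring{\g}}\nc{\Ifin}{\mathring{I}}\nc{\Nfin}{\mathring{N}}
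\nc{\Pfin}{\mathring{\mathsf{P}}}\nc{\Dfin}{\mathring{D}}\nc{\Ql}{\mathsf{Q}}
\nc{\cB}{\mathcal{B}}\nc{\cC}{\mathcal{C}}\nc{\cO}{\mathcal{O}}
\nc{\cP}{\mathcal{P}}\nc{\cU}{\mathcal{U}}\nc{\cZ}{\mathcal{Z}}
\nc{\TM}{\mathscr{T}}\nc{\lT}{\mathsf{t}}\nc{\sr}{\mathsf{r}}\nc{\sj}{\mathsf{j}}
\nc{\mm}{\mathbf{m}}\nc{\Ups}{\Upsilon}\nc{\ot}{\otimes}
\nc{\wt}{\widetilde}\nc{\wh}{\widehat}\nc{\ol}{\overline}
\nc{\Ad}{\operatorname{\mathsf{Ad}}}\nc{\Tr}{\operatorname{\mathsf{Tr}}}
\nc{\End}{\operatorname{\mathsf{End}}}\nc{\Hom}{\operatorname{\mathsf{Hom}}}
\nc{\id}{\mathsf{id}}\nc{\pr}{\operatorname{\mathsf{pr}}}\nc{\lead}{\operatorname{\mathsf{lt}}}

\title[Boundary Bethe subalgebras]{Boundary Bethe subalgebras of quantum affine symmetric pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Appel and Vlaar attached to every quantum symmetric pair of untwisted affine type a boundary transfer matrix, which is a ring homomorphism on the Grothendieck ring of the quantum loop algebra.
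We prove that this homomorphism is injective and that the coefficients of positive order of the fundamental transfer matrices are algebraically independent.
We also determine the centralizer, in the coideal subalgebra, of any infinite set of these coefficients.
In split type, it follows that they generate a maximal commutative subalgebra.
The results hold for every generalized Satake diagram, with no genericity assumption on its parameters.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Boundary transfer matrices}

The conserved quantities of an open spin chain are produced by Sklyanin's two-row transfer matrix \cite{Skl88}, which involves an R-matrix and one K-matrix for each end of the chain.
A large supply of K-matrices comes from the quantum symmetric pairs (QSPs) $U_q(\fk)\subseteq U_q(\g)$ of G.~Letzter and S.~Kolb \cite{Let99,Kol14} and their generalization in \cite{RV22}.
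Universal K-matrices for these pairs were constructed in \cite{BW18,BK19,AV22}, tensor K-matrices in \cite{Kol20,AV25b}, and spectral K-matrices in \cite{AV25a}.

In \cite{AV24}, A.~Appel and B.~Vlaar lifted Sklyanin's construction to this universal setting.
Let $\g$ be of untwisted affine type and let $[\cC]$ be the Grothendieck ring of finite-dimensional modules over the quantum loop algebra.
Their main result in affine type \cite[Sec.~6.7]{AV24} is that a partial trace of the tensor K-matrix, corrected by a dual K-matrix, defines a ring homomorphism $[V]\mapsto\TM^{(V)}(z)$ from $[\cC]$ to formal series over a completion of $U_q(\fk)$.
They propose to regard the resulting commutative algebra as a Bethe subalgebra.

This theorem leaves the size of the algebra undetermined.
The question is a real one: in finite type the same formula degenerates, and for split pairs it only produces scalars \cite[Sec.~5.8]{AV24}.
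In affine type, nontriviality is checked in \cite{AV24} on an example for $\wh{\mathfrak{sl}}_2$.

\subsection{Bethe subalgebras}

For closed chains, E.~Frenkel and N.~Reshetikhin proved that the transfer matrix map is injective \cite{FR99}.
For the Yangian of $\mathfrak{gl}_N$ and its twisted Yangians, M.~Nazarov and G.~Olshanski obtained maximal commutative Bethe subalgebras from twist matrices with simple spectrum \cite{NO96}.
A.~Ilin and L.~Rybnikov treated Yangians of arbitrary type \cite{IR19,IR21}.

For quantum affine symmetric pairs, detailed information is available for the q-Onsager algebra and its alternating central extension.
The commuting elements are explicit \cite{BK05} and the universal fusion relations are known \cite{Lem23,BGL25}.
PBW bases are given in \cite{Ter21,Zhu26}, and the second of these papers also studies centralizers.
In this case algebraic independence is accessible through the PBW bases, and we claim no novelty for it.
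Recently, P.~Baseilhac and A.~Gainutdinov used these transfer matrices to refine the q-characters of $U_q(\wh{\mathfrak{sl}}_2)$ \cite{BG26}.
In higher rank, Appel, J.-R.~Li, T.~Prze\'zdziecki and Vlaar constructed an abelian counterpart of $\TM(z)$ for quasi-split pairs, based on the Drinfeld coproduct \cite{ALPV26}.
It is related to $\TM(z)$ through a factorization of the K-matrix which is still conjectural.
To our knowledge, the kernel of $\TM(z)$, the relations among its coefficients and their centralizer have not been determined in higher rank.

\subsection{Present work}

We answer these three questions for all QSPs of untwisted affine type.
Let $(X,\tau)$ be the generalized Satake diagram.
Let $B$ be the algebra $U_q(\fk)$ with its Cartan part extended by a finite group, and $B^\circ\subseteq B$ the subalgebra generated by this Cartan part and $U_q(\g_X)$.
Write $\TM_{i,n}$, $n\ge1$, for the coefficients of positive order in the transfer matrix of the $i$-th fundamental module.
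They lie in $B$ and commute with $B^\circ$.
We prove the following (Theorem~\ref{thm:main}).

\begin{enumerate}\itemsep2mm
\item The elements $\TM_{i,n}$ are algebraically independent over $B^\circ$.
\item The centralizer in $B$ of any infinite set of them is exactly $B^\circ\ot\F[\TM_{i,n}]$.
In particular, a single fundamental transfer matrix already has this centralizer.
\item The homomorphism $\TM(z)\colon[\cC]\to B[\![z]\!]$ is injective.
\end{enumerate}

Thus $B^\circ$ accounts for all the symmetries of the universal open chain inside $B$, apart from the transfer matrices themselves.
In split type $B^\circ=\F$, and the Bethe subalgebra is a polynomial ring which is maximal commutative in $U_q(\fk)$ (Corollary~\ref{cor:max}).
The theorem also covers a second boundary with the same diagram and different parameters, see Example~\ref{ex:adm}.
Unlike the case of Yangians, maximality does not require the twist to be regular.

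The proof has three steps.
We first pass to leading terms, where both K-matrices reduce to a diagonal operator (Section~\ref{s:TM}).
At $q=1$ these leading terms become coefficients of class functions on a parahoric subgroup of the loop group, and we compute their Poisson centralizer (Sections~\ref{s:loop} and~\ref{s:limit}).
Finally, we return to the quantum algebra by a dimension count (Section~\ref{s:cent}).
The weight spaces are in general infinite-dimensional, so this step requires a further family of filtrations.

Several ingredients have precedents.
Steinberg's theorem \cite{Ste65} is used to prove algebraic independence in \cite{IR19}.
Testing an element against generators of large degree is the method by which the centre of the Yangian is found in \cite{MNO96}.
Our description of invariant functions is a group version of the argument with jet schemes in \cite[Ch.~3]{Fre07}.

\subsection{Notation}

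The ground field $\F$ is the algebraic closure of $\C(q)$.
We embed it in the field of Puiseux series in $\hbar=q-1$ and set $q^c=(1+\hbar)^c$ for $c\in\Q$.
The elements without a pole form a valuation ring $\A\subset\F$ with residue field $\C$.
A bar denotes reduction modulo its maximal ideal.
Numerical subscripts on tensors indicate the legs on which they act, and $\Tr_k$ is the trace over the $k$-th leg.
The ring of regular functions on a variety $Y$ is $\cO(Y)$.
On a pro-unipotent group, or a coset of one, regular functions factor through a finite-dimensional quotient.

\section{Quantum affine symmetric pairs and K-matrices}\label{s:QSP}

This section collects the results that we use.
The conventions follow \cite[Secs.~4--6]{AV24}, except for the choice of grading.

\subsection{Quantum loop algebras \cite{Dri86,Lus94}}

Let $\g$ be an untwisted affine Lie algebra with nodes $I=\{0,\dots,r\}$, and let $\gfin$ be the simple Lie algebra with nodes $\Ifin=I\setminus\{0\}$.
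The root lattice $\Ql$ carries the form $(\alpha_i,\alpha_j)=\epsilon_ia_{ij}$, with $\epsilon_i\in\Z_{>0}$, and $\delta$ is the null root.
We identify $\Ql/\Z\delta$ with a sublattice of the weight lattice $\Pfin$ of $\gfin$, and use the same letter for an element of $\Ql$ and its class.
Put $\Lambda=m^{-1}\Pfin$, where $m$ is a common multiple of the $\epsilon_i$.

Let $U$ be the quantum loop algebra with Cartan part $U^0=\F[k_\lambda\mid\lambda\in\Lambda]$.
It is generated by $U^0$ and $E_i,F_i$ ($i\in I$), subject to the quantum Serre relations and
\[
k_\lambda E_i=q^{(\lambda,\alpha_i)}E_ik_\lambda,\qquad
k_\lambda F_i=q^{-(\lambda,\alpha_i)}F_ik_\lambda,\qquad
[E_i,F_j]=\delta_{ij}\frac{k_i-k_i^{-1}}{q^{\epsilon_i}-q^{-\epsilon_i}},
\]
where $k_i=k_{\alpha_i}$.
The $k_\lambda$ are group-like, and
\[
\Delta(E_i)=E_i\ot1+k_i\ot E_i,\qquad \Delta(F_i)=F_i\ot k_i^{-1}+1\ot F_i .
\]
We have the weight decomposition $U=\bigoplus_{\mu\in\Ql}U_\mu$ and the triangular decomposition $U\cong U^+\ot U^0\ot U^-$.
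The square of the antipode $S$ acts on $U_\mu$ by $q^{-2(\rho,\mu)}$, where $(\rho,\alpha_i)=\epsilon_i$.

Let $\cC$ be the category of finite-dimensional modules $V=\bigoplus_{\mu\in\Pfin}V_\mu$ such that $k_\lambda$ acts on $V_\mu$ by $q^{(\lambda,\mu)}$.
For $a\in\F^\times$, let $V(a)$ be the pullback of $V$ along $E_0\mapsto aE_0$, $F_0\mapsto a^{-1}F_0$.
For $i\in\Ifin$ choose a fundamental module $V_i$.
It is irreducible, its weights are $\le\varpi_i$, and $\varpi_i$ has multiplicity one.
By \cite[Sec.~3]{FR99}, $[\cC]$ is the commutative polynomial ring in the classes $[V_i(a)]$.

\subsection{The universal R-matrix}

We have $R=\kappa\,\Xi$, where $\kappa$ acts by $q^{(\lambda,\mu)}$ on a tensor product of vectors of weights $\lambda$ and $\mu$, and $\Xi=\sum_{\mu\in\Ql^+}\Xi_\mu$.
Here $\Xi_\mu\in U^-_{-\mu}\ot U^+_\mu$ is the canonical element of the Hopf pairing.
Thus
\[
\Xi\,\Delta(x)=\Delta^\kappa(x)\,\Xi,\qquad \Delta^\kappa=\Ad(\kappa^{-1})\circ\Delta^{\sf op}.
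\]
Write formally $R=\sum_k a_k\ot b_k$.
From $(\id\ot\Delta)(R)=R_{13}R_{12}$ one gets
\begin{equation}\label{eq:cross}
(\id\ot S^2)(R^{-1})=(\id\ot S)(R),\qquad \sum_{k,l}a_ka_l\ot b_lS(b_k)=1\ot1 .
\end{equation}

\subsection{Quantum symmetric pairs}\label{ss:QSP}

Fix a generalized Satake diagram $(X,\tau)$ and parameters $(\gamma,\sigma)\in\Gamma_q\times\Sigma_q$, as in \cite[Sec.~5.2]{AV24}.
In particular, $X\subsetneq I$ is stable under the diagram involution $\tau$.
Let $w_X$ be the longest element of the Weyl group of $X$, and let $\Ql_X^+$ be the monoid generated by the $\alpha_j$, $j\in X$.
The map $\phi=-w_X\tau$ is an involutive isometry of $\Ql$ which permutes the roots, fixes $\Ql^+_X$ pointwise and sends $\delta$ to $-\delta$.
Hence it acts on $\Pfin$ and $\Lambda$.
Let $U_X^\pm$ be generated by the $E_j$, respectively the $F_j$, with $j\in X$, and set
\[
U^0_\phi=\F[k_\lambda\mid\lambda\in\Lambda^\phi],\qquad
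B^\circ=U_X^+U^0_\phi U_X^-,\qquad
\cP=U_X^+U^0_\phi U^- .
\]
These are subalgebras of $U$, and $B^\circ$ is a Hopf subalgebra.

The involution $\phi$ has a lift to an algebra automorphism $\phi_q$ of $U$, depending on $\gamma$ \cite[Sec.~6.7]{AV22}.
It maps $U_\mu$ to $U_{\phi(\mu)}$ and $k_\lambda$ to $k_{\phi(\lambda)}$, and it fixes $B^\circ$ pointwise.
Moreover $\phi_q(F_i)\in U^+U^0$ for $i\notin X$.
Put $\psi=\phi_q^{-1}$ and
\[
B_i=F_i+\phi_q(F_i)+\sigma_ik_i^{-1}\quad(i\notin X),\qquad B_j=F_j\quad(j\in X).
\]
Here $\sigma_i=0$ unless $\phi(\alpha_i)=-\alpha_i$, so each $B_i$ is an eigenvector for conjugation by $k_\lambda$, $\lambda\in\Lambda^\phi$.
Let $B$ be the subalgebra generated by $B^\circ$ and the $B_i$.
Then $B=U^0_\phi\cdot U_q(\fk)$ and $\Delta(B)\subseteq B\ot U$.
In the \emph{split} case, that is $X=\emptyset$ and $\tau=\id$, we have $B=U_q(\fk)$ and $B^\circ=\F$.

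We need the following basis theorem \cite[Prop.~6.2]{Kol14}, see \cite[Sec.~5.2]{AV24} for generalized Satake diagrams.
If a set of monomials $F_{i_1}\cdots F_{i_k}$ is a basis of $U^-$, then the corresponding monomials $B_{i_1}\cdots B_{i_k}$ form a basis of $B$ as a left $U_X^+U_\phi^0$-module.

\subsection{Grading and leading terms}

Define $s\colon\Ql\to\Z$ by $s(\alpha_i)=0$ for $i\in X$ and $s(\alpha_i)=1$ for $i\notin X$.
Then $s\circ\phi=-s$.
Set $e=s(\delta)>0$.
The elements of $U_\mu$ are said to have \emph{degree} $s(\mu)$, and the grading shift $\Sigma_z$ multiplies them by $z^{s(\mu)}$.
For $x\ne0$, let $\lead(x)$ be the nonzero homogeneous component of $x$ of lowest degree.
Since $\lead(B_i)=F_i$, the basis theorem gives
\begin{equation}\label{eq:lt}
\lead(x)\in\cP\qquad\text{for all }0\neq x\in B .
\end{equation}
In particular, $\lead(x)$ has degree at most $0$.

To \emph{evaluate a leg on $V\in\cC$ at $z$} means to apply $\Sigma_z$ to that leg and then let it act on $V$.
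Diagonal operators are not affected by $\Sigma_z$.
We write $M_{\bullet,V}(z)$ for the evaluation of the second leg of $M$.
For instance, $\kappa_{\bullet,V}=\sum_\mu k_\mu\ot1_\mu$, where $1_\mu$ is the projection onto $V_\mu$.
Only finitely many spaces $U_\mu$ of a given degree act nontrivially on $V$.
Hence all the evaluations below are formal series whose coefficients are finite sums.

\subsection{Basic K-matrices}

Let $\kappa^\phi$ be defined like $\kappa$, with $q^{(\phi(\lambda),\mu)}$ in place of $q^{(\lambda,\mu)}$.
Set
\[
R^\psi=(\psi\ot\id)(R),\qquad \Xi_X=\sum_{\mu\in\Ql_X^+}\Xi_\mu,\qquad J=\kappa^\phi\,\Xi_X .
\]
In each term of $R^\psi$ the two legs have the same nonnegative degree, and $J$ is the part of degree $0$.
By \cite{AV22}, see \cite[Secs.~5.3 and 5.5]{AV24}, we have
\begin{equation}\label{eq:twist}
(\psi\ot\psi)\circ\Delta^{\sf op}=\Ad(J)\circ\Delta\circ\psi,
\end{equation}
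and there is a series
\begin{equation}\label{eq:form}
\Ups=\sum_{\mu\in\Ql^+,\ \phi(\mu)=-\mu}\Ups_\mu,\qquad \Ups_\mu\in U^+_\mu,\qquad\Ups_0=1,
\end{equation}
such that
\begin{align}
\Ups\,b&=\psi(b)\,\Ups\qquad(b\in B),\label{eq:intw}\\
\Delta(\Ups)&=J^{-1}\,(1\ot\Ups)\,R^\psi\,(\Ups\ot1).\label{eq:cop}
\end{align}
These identities are read weight by weight.
Note that $\Ups$ commutes with $B^\circ$, and that its only term of degree $0$ is $1$.

\subsection{Tensor K-matrices}

The tensor K-matrix $\KK=(R^\psi)_{21}(1\ot\Ups)R$ satisfies
\begin{equation}\label{eq:tensor}
\KK\,\Delta(b)=(\id\ot\psi)(\Delta(b))\,\KK,\qquad
(\id\ot\Delta)(\KK)=J_{23}^{-1}\,\KK_{13}\,R^\psi_{23}\,\KK_{12}
\end{equation}
for $b\in B$, see \cite{AV25b} and \cite[Secs.~2.3 and 6.6]{AV24}.
We need the support property of \cite{AV25b} in a form which involves no completion of $B$.
We include a proof, following \cite{BW18,Kol20}.

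\begin{lemma}\label{lem:support}
For every $V\in\cC$ we have $\KK_{\bullet,V}(z)\in(B\ot\End V)[\![z]\!]$.
\end{lemma}

\begin{proof}
Let $\wh U$ be the algebra of sums $\sum x_\mu$, $x_\mu\in U_\mu$, with $\mu$ in a finite union of translates of $\Ql^+$.
Put
\[
\Theta=(\Ups^{-1}\ot1)\,\Xi\,\Delta(\Ups),\qquad
C=J_{21}\kappa=\kappa^\phi\kappa\cdot\Ad(\kappa^{-1})\big((\Xi_X)_{21}\big).
\]
Then $\Theta=\sum_{\mu\in\Ql^+}\Theta_\mu$ with $\Theta_\mu\in\wh U\ot U^+_\mu$ and $\Theta_0=1\ot1$.
The entries of $C_{\bullet,V}$ lie in $B^\circ$, so they commute with $\Ups$.
Exchanging the legs in \eqref{eq:cop}, we find
\[
\KK=(\Ups^{-1}\ot1)\,J_{21}\,\Delta^{\sf op}(\Ups)\,R=(\Ups^{-1}\ot1)\,J_{21}\,R\,\Delta(\Ups)=C\,\Theta .
\]
It therefore suffices to prove that $\Theta_\mu\in B\ot U^+_\mu$.

Let $b\in B$.
By \eqref{eq:twist}, $\Delta^\kappa(\psi(b))=C^{-1}(\psi\ot\psi)(\Delta(b))\,C$.
This element lies in $\psi(B)\ot U$.
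Indeed, $\Ad(\kappa^\phi\kappa)^{\pm1}$ preserves $\psi(B)\ot U$, and the remaining factor of $C$ has its first leg in $B^\circ\subseteq\psi(B)$.
By \eqref{eq:intw}, it follows that
\[
\Theta\,\Delta(b)=\Delta'(b)\,\Theta,\qquad \Delta'(b)=(\psi^{-1}\ot\id)\big(\Delta^\kappa(\psi(b))\big)\in B\ot U .
\]
Now $\Delta(B_i)$ equals $1\ot F_i$ plus terms whose second leg has weight $>-\alpha_i$.
The same is then true of $\Delta'(B_i)=\Theta\Delta(B_i)\Theta^{-1}$.
Let $\mu>0$ and assume the claim for smaller weights.
The terms with second leg of weight $\mu-\alpha_i$ give $[\Theta_\mu,1\ot F_i]\in B\ot U$.
So, if a linear form $f$ on $\wh U$ vanishes on $B$, then $(f\ot\id)(\Theta_\mu)\in U^+_\mu$ commutes with every $F_i$.
It is therefore zero, by \cite[1.2.15, 3.1.6]{Lus94}.
\end{proof}

\section{Boundary transfer matrices and their leading terms}\label{s:TM}

We recall the construction of \cite[Sec.~6]{AV24} in the grading $s$, state the main theorem, and reduce it to a statement about the algebra $\cP$.

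\subsection{Dual K-matrices}

An element $c\in\Hom(\Pfin,\A^\times)$ acts on $V_\mu$ by $c(\mu)$, and so defines a group-like operator on $\cC$.

\begin{definition}
An \emph{admissible K-matrix} is a solution of \eqref{eq:cop} of the form $K'=c\,\Ups'$, where $\Ups'$ is a series of the form \eqref{eq:form} commuting with $B^\circ$, and $c\in\Hom(\Pfin,\A^\times)$ satisfies $c(\alpha_j)=1$ for $j\in X$.
\end{definition}

\begin{example}\label{ex:adm}\hfill
\begin{enumerate}\itemsep1mm
\item The series $\Ups$ is admissible, for all values of $(\gamma,\sigma)$.
\item Let $\Ups'$ and $\psi'$ belong to a second QSP with diagram $(X,\tau)$ and parameters $(\gamma',\sigma')$.
Then $\psi=\Ad(c)\circ\psi'$ for a character $c$ of $\Ql$ which is trivial on $\Ql_X^+$.
Suppose that $\gamma_i'/\gamma_i\in\A^\times$ for all $i$ and that $c(\delta)=1$.
Then $c$ extends to $\Pfin$, and the gauge transform $c\,\Ups'$ is admissible.
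\item If $K'$ is admissible and $a\in\Hom(\Pfin,\A^\times)$, then $(a\circ\phi)^{-1}K'a$ is admissible.
Indeed, $R^\psi$ commutes with $(a\circ\phi)\ot a$, and $J$ has total weight zero.\rmkend
\end{enumerate}
\end{example}

Set $p=q^{-(\rho,\delta)/e}$.
The character $\mu\mapsto q^{-2(\rho,\mu)}p^{-2s(\mu)}$ of $\Ql$ is trivial on $\delta$.
We extend its exponent linearly to $\Pfin$ and denote the resulting operator by $\Dfin$.
Thus\footnote{The value of $p$ is dictated by \eqref{eq:S2}, which is the identity needed in the proof of Proposition~\ref{prop:hom}. In simply-laced types, and for the same grading, it is the inverse of the shift printed in \cite[Sec.~6.6]{AV24}.}
\begin{equation}\label{eq:S2}
S^2=\Ad(\Dfin)\circ\Sigma_{p^2}.
\end{equation}
From now on we fix an admissible K-matrix $K'=c\,\Ups'$ and put
\[
\wt K=\Dfin\cdot\Sigma_p(K')^{-1},\qquad u=\Dfin\,c^{-1}.
\]
The operator $u$ is the part of degree $0$ of the dual K-matrix $\wt K$.

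\subsection{Boundary transfer matrices}

For $V\in\cC$, define
\[
\TM^{(V)}(z)=\Tr_2\big((1\ot\wt K)\,\KK\big)_{\bullet,V}(z).
\]
Only terms whose second leg has weight in $\Z\delta$ contribute to the trace.
Together with Lemma~\ref{lem:support}, this gives
\begin{equation}\label{eq:coeff}
\TM^{(V(a))}(z)=\sum_{n\ge0}a^n\,\TM^{(V)}_n\,z^{en},\qquad\TM_n^{(V)}\in B .
\end{equation}
Part (1) of the next result is the theorem of Appel and Vlaar.
We repeat their argument, since our grading is different.

\begin{prop}\label{prop:hom}\hfill
\begin{enumerate}
\item The map $\TM(z)\colon[\cC]\to B[\![z]\!]$ is a ring homomorphism, and the elements $\TM^{(V)}_n$ commute with each other.
\item Each $\TM_n^{(V)}$ commutes with $B^\circ$, and $\TM_0^{(V)}$ lies in the centre of $B^\circ$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Additivity is clear.
We have $(\Sigma_p\ot\Sigma_p)(R^\psi)=(\id\ot\Sigma_{p^2})(R^\psi)$.
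Hence \eqref{eq:cop} for $K'$, together with \eqref{eq:S2} and \eqref{eq:cross}, gives
\[
\Delta(\wt K)=\wt K_1\,\wt R\,\wt K_2\,J,\qquad\wt R=(\psi\ot S)(R).
\]
Evaluate legs $2$ and $3$ on $V$ and $W$ at $z$.
By \eqref{eq:tensor},
\[
\TM^{(V\ot W)}(z)=\Tr_2\Tr_3\big(\wt K_2\,\wt R_{23}\,(\wt K_3\KK_{13})\,R^\psi_{23}\,\KK_{12}\big).
\]
By \eqref{eq:cross} and cyclicity, $\Tr_3(\wt R_{23}M_{13}R^\psi_{23})=\Tr_3(M_{13})$ for any $M$.
Therefore $\TM^{(V\ot W)}(z)=\TM^{(W)}(z)\TM^{(V)}(z)$.
Since $[\cC]$ is commutative, $\TM^{(V(a))}(z)$ commutes with $\TM^{(W)}(z)$ for all $a$.
By \eqref{eq:coeff}, the coefficients commute.

(2) The operator $M=(1\ot\Sigma_p(K')^{-1})\,\KK$ commutes with $\Delta(B^\circ)$, by \eqref{eq:tensor}.
On $B^\circ$ we have $\Ad(\Dfin)=S^2$.
For $x\in B^\circ$, write $x\ot1=x_{(1)}\ot S^{-1}(x_{(3)})x_{(2)}$.
Then
\begin{align*}
x\Tr_2(\Dfin_2M)&=\Tr_2\big((1\ot S(x_{(3)}))\,\Dfin_2M\,(x_{(1)}\ot x_{(2)})\big)\\
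&=\Tr_2\big(\Dfin_2M\,(x_{(1)}\ot x_{(2)}S(x_{(3)}))\big)=\Tr_2(\Dfin_2M)\,x .
\end{align*}
Finally, $\TM_0^{(V)}=\Tr_2(u_2J_{21}\kappa\,\Xi_X)_{\bullet,V}$ lies in $B^\circ$.
\end{proof}

\begin{remark}\label{rmk:compare}
In \cite{AV24}, the spectral parameter is introduced through the $\tau$-minimal grading $s'$, in a gauge for which the twist automorphism inverts it.
This yields a member of the family above.

Indeed, replace $z$ by a power so that $s'(\delta)=e$, and put $\nu=s'-s$, a $\tau$-invariant rational linear form on $\Pfin$.
Then $\Sigma_z$ is replaced by $\Ad(z^\nu)\circ\Sigma_z$, and $\Dfin$ by $\Dfin p^{-2\nu}$.
The semistandard K-matrix is $g\Ups$, where $g$ has $s$-degree $0$ and maps $V_\mu$ to $V_{w_X\mu}$.
Hence $g^{-1}p^{-\nu}g=p^{\nu\circ\phi}$.
Conjugation by $z^\nu$ does not change the trace, so the resulting transfer matrix is
\[
\Tr_2\big((1\ot\Dfin\,p^{-\nu}\,\Sigma_p(\Ups)^{-1}p^{\nu\circ\phi})\,\KK\big)_{\bullet,V}(z).
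\]
This is Example~\ref{ex:adm} (3) with $a=p^\nu$.
Any further gauge factor fixed by the shift cancels between the two K-matrices.\rmkend
\end{remark}

\subsection{The boundary Bethe subalgebra}

Let $\cB\subseteq B$ be the commutative subalgebra generated by all $\TM_n^{(V)}$, and $\cB^\circ\subseteq B^\circ$ the subalgebra generated by the constant terms $\TM^{(V)}_0$.
Set
\[
\TM_{i,n}=\TM_n^{(V_i)},\qquad(i,n)\in\Ifin\times\Z_{\ge1}.
\]
A different choice of $V_i$ only rescales these elements.
For a finitely supported family $\mm=(m_{i,n})$ of nonnegative integers, write $\TM^\mm=\prod\TM_{i,n}^{m_{i,n}}$ and $|\mm|=\sum n\,m_{i,n}$.
We use the same notation for monomials in other families indexed by $\Ifin\times\Z_{\ge1}$.

\begin{theorem}\label{thm:main}
Let $(U_q(\g),U_q(\fk))$ be a QSP of untwisted affine type and $K'$ an admissible K-matrix.
\begin{enumerate}\itemsep1mm
\item The monomials $\TM^\mm$ are linearly independent over $B^\circ$.
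In particular, $\cB$ is the polynomial ring over $\cB^\circ$ in the variables $\TM_{i,n}$, and
\[
B^\circ\cdot\cB\cong B^\circ\ot\F[\TM_{i,n}\mid i\in\Ifin,\ n\ge1].
\]
\item For every infinite subset $\Pi\subseteq\Ifin\times\Z_{\ge1}$, the centralizer of $\{\TM_{i,n}\}_{(i,n)\in\Pi}$ in $B$ is $B^\circ\cdot\cB$.
\item The homomorphism $\TM(z)\colon\F\ot_\Z[\cC]\to B[\![z]\!]$ is injective.
\end{enumerate}
\end{theorem}

The theorem will be deduced from Proposition~\ref{prop:graded} below.

\begin{corollary}\label{cor:max}
If $M$ is a maximal commutative subalgebra of $B^\circ$, then $M\cdot\cB$ is a maximal commutative subalgebra of $B$.
In particular, if $X=\emptyset$, then $U^0_\phi\cdot\cB$ is maximal commutative in $B$.
In split type, $\cB=\F[\TM_{i,n}]$ is maximal commutative in $U_q(\fk)$.
\end{corollary}

\begin{proof}
The algebra $M$ contains the centre of $B^\circ$, hence $\cB^\circ$.
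By Theorem~\ref{thm:main}, the centralizer of $M\cdot\cB$ is the centralizer of $M$ in $B^\circ\ot\F[\TM_{i,n}]$, which is $M\ot\F[\TM_{i,n}]$.
\end{proof}

\begin{example}
Let $\g=\wh{\mathfrak{sl}}_2$, so that there is a single sequence of generators $\TM_{1,n}$.
In the q-Onsager algebra (the split case), an element commuting with infinitely many of them is a polynomial in them.
In the augmented q-Onsager algebra ($X=\emptyset$, $\tau\ne\id$), it is a polynomial with coefficients in $U^0$.
For $X=\{1\}$, it is a polynomial with coefficients in $U^0\cdot U_q(\mathfrak{sl}_2)$.\rmkend
\end{example}

\subsection{Leading terms}

Define elements $\lT_{i,n}$ by
\begin{equation}\label{eq:lT}
\sum_{n\ge0}\lT_{i,n}\,z^{en}=\Tr_2\big(u_2\,J_{21}\,R\big)_{\bullet,V_i}(z).
\end{equation}
The element $\lT_{i,n}$ lies in $\cP$ and has weight $-n\delta$, hence degree $-en$.

The coefficient of $z^k$ in $R_{\bullet,V}(z)$ has entries of degree $-k$.
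In the evaluation of $(R^\psi)_{21}$ it has entries of degree $k$, and in those of $1\ot\wt K$ and $1\ot\Ups$ it has scalar entries.
It follows that
\begin{equation}\label{eq:leading}
\TM_{i,n}=\lT_{i,n}+(\text{terms of degree}>-en).
\end{equation}
By Proposition~\ref{prop:hom}, the $\lT_{i,n}$ commute with each other and with $B^\circ$.
Their weights lie in $\Z\delta$, so they also commute with $U^0$.

\begin{prop}\label{prop:graded}
The monomials $\lT^\mm$ are linearly independent over $B^\circ$.
For every infinite $\Pi\subseteq\Ifin\times\Z_{\ge1}$, the centralizer of $\{\lT_{i,n}\}_{(i,n)\in\Pi}$ in $\cP$ is $\bigoplus_\mm B^\circ\,\lT^\mm$.
\end{prop}

This is proved in Sections~\ref{s:loop}--\ref{s:cent}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) Suppose that $\sum c_\mm\TM^\mm=0$ is a nontrivial relation with $c_\mm\in B^\circ$, and let $k$ be the largest $|\mm|$ which occurs.
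By \eqref{eq:leading}, its component of degree $-ek$ is $\sum_{|\mm|=k}c_\mm\lT^\mm=0$.
This contradicts Proposition~\ref{prop:graded}.
Since the $[V_i(a)]$ generate $[\cC]$, \eqref{eq:coeff} shows that $\cB$ is generated by $\cB^\circ$ and the $\TM_{i,n}$.

(2) The centralizer contains $B^\circ\cdot\cB$ by Proposition~\ref{prop:hom}.
Let $x\ne0$ belong to it.
By \eqref{eq:lt} and \eqref{eq:leading}, $\lead(x)$ lies in $\cP$ and commutes with $\lT_{i,n}$ for $(i,n)\in\Pi$.
Hence $\lead(x)=\sum_{|\mm|=k}c_\mm\lT^\mm$ for some $k$ and some $c_\mm\in B^\circ$.
The element $x-\sum c_\mm\TM^\mm$ lies in the centralizer, and it is either zero or has a leading term of larger degree.
These degrees are at most $0$, so the claim follows by induction.

(3) Suppose that a nonzero polynomial $P$ in variables $x_{ij}$ vanishes at $x_{ij}=\TM^{(V_i(a_j))}(z)$, where $a_1,\dots,a_k\in\F^\times$ are distinct.
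Choose $P$ of least degree.
By (1), the derivations $\partial/\partial\TM_{i,n}$ are defined on $\cB$, and they extend coefficientwise to $\cB[\![z]\!]$.
Applying them and using \eqref{eq:coeff}, we find that the polynomials
\[
\sum_{j=1}^k a_j^n\,\frac{\partial P}{\partial x_{ij}}\qquad(i\in\Ifin,\ 1\le n\le k)
\]
vanish at the same point.
The matrix $(a_j^n)$ is invertible, so each $\partial P/\partial x_{ij}$ vanishes there.
By minimality these derivatives are zero.
Thus $P$ is a nonzero constant, which is absurd.
\end{proof}

\begin{remarks}\hfill
\begin{enumerate}\itemsep1mm
\item In \cite{AV24}, the transfer matrices are regarded as operators on weight modules over $U_q(\fk)$.
Since $B$ is free over $U^0_\phi$, it acts faithfully on the sum of the weight modules induced from the characters $k_\lambda\mapsto q^{(\lambda,\mu)}$ of $U^0_\phi$, with $\mu\in\Pfin$.
So injectivity holds in that setting too.
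\item The extension of the Cartan part can be undone.
By the basis theorem, $B$ is graded by a finite quotient of $\Lambda^\phi$, with neutral component $U_q(\fk)$.
The proof of Lemma~\ref{lem:support} gives $\Theta_\mu\in U_q(\fk)\ot U^+$, so $\TM_{i,n}\in k_{\varpi_i+\phi(\varpi_i)}U_q(\fk)$.
Hence the centralizer in $U_q(\fk)$ is generated by $B^\circ\cap U_q(\fk)$ and the elements $k_{\varpi_i+\phi(\varpi_i)}^{-1}\TM_{i,n}$.\rmkend
\end{enumerate}
\end{remarks}

\section{Class functions on loop groups}\label{s:loop}

In this section we work over $\C$ and prove the classical counterpart of Proposition~\ref{prop:graded}.

\subsection{Parahoric subgroups}\label{ss:parahoric}

Let $G$ be the simply connected group with Lie algebra $\gfin$, maximal torus $T=\Hom(\Pfin,\C^\times)$ and standard maximal unipotent subgroup $\Nfin$.
The involution $\phi$ acts on $T$.
Write $\ft=\ft^+\oplus\ft^-$ for the decomposition of its Lie algebra into $(\pm1)$-eigenspaces, and $T^\pm$ for the corresponding subtori.

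Let $N\subset G(\C[\![t]\!])$ be the preimage of $\Nfin$ under evaluation at $t=0$.
Its Lie algebra is the completion of $\n^+\subset\g$, viewed inside $\fL=\gfin(\!(t)\!)$.
Let $\fL_{\ge k}$ be the closed span of the weight spaces $\fL_\mu$ with $s(\mu)\ge k$, and put $N^k=\exp\fL_{\ge k}$ for $k\ge1$.

The torus $T$ and the root subgroups for $\pm\alpha_j$, $j\in X$, generate a connected reductive group $L\subset G(\C[t^{\pm1}])$, with opposite maximal unipotent subgroups $N_X$ and $N_X^-$.
It normalizes each $N^k$, and $N=N_X\ltimes N^1$.
The subgroup $L^\phi=T^+[L,L]$ is connected and reductive, with maximal torus $T^+$.
The torus $T^-$ is central in $L$, and $L=T^-L^\phi$.

For $i\in\Ifin$, let $M_i$ be a finite-dimensional $G$-module whose weights are $\le\varpi_i$, with $\varpi_i$ of multiplicity one.
Let $\chi_i$ be its character.
On loops, $\Sigma_z$ is the substitution $t\mapsto z^et$ followed by conjugation by a cocharacter of the adjoint torus.
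It fixes $L$ and acts on $N^1$ with positive weights.
Hence
\[
\chi_i(g)=\sum_{n\ge0}\chi_{i,n}(g)\,t^n\qquad(g\in LN^1),
\]
where $\chi_{i,n}$ is a regular function which is homogeneous of degree $en$ for $\Sigma_z$.
The homogeneous components of $\cO(N^1)$ are finite-dimensional.

For a rational element $\omega\in\ft$, let $G^\omega\subseteq G$ be its centralizer.
Let $\chi_i^\omega$ be the character of $G^\omega$ on the eigenspace of $\omega$ in $M_i$ with the largest eigenvalue.
Its coefficients on $G^\omega(\C[\![t]\!])$ are denoted by $\chi^\omega_{i,n}$.
Thus $\chi_i^0=\chi_i$.

\subsection{Regular elements \cite{Ste65}}

Let $H$ be a connected reductive group with maximal torus $T$ and standard maximal unipotent subgroup $N_H$.
An element is \emph{regular} if its centralizer has dimension $\dim T$.
For $h\in T$, let $\beta_1,\dots,\beta_k$ be the simple roots of the connected centralizer $H_h$, and put $v_h=\prod_j\exp(e_{\beta_j})\in N_H$.
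We use three results of Steinberg.
\begin{itemize}\itemsep1mm
\item[(S1)] The non-regular elements have codimension at least $3$ \cite[Thm.~1.3]{Ste65}.
\item[(S2)] The element $v_h$ is regular in $H_h$, and $hv_h$ is regular in $H$.
Every regular element is conjugate to some $hv_h$ \cite[Sec.~3]{Ste65}.
\item[(S3)] In a simply connected semisimple group, the fundamental characters have linearly independent differentials at regular elements \cite[Thm.~1.5]{Ste65}.
\end{itemize}

\begin{lemma}\label{lem:diff}
The differentials of $\chi_1^\omega,\dots,\chi_r^\omega$ are linearly independent at every regular element of $G^\omega$.
\end{lemma}

\begin{proof}
After conjugating by the Weyl group, we may assume that $\omega$ is dominant.
Put $I_\omega=\{i\in\Ifin\mid\alpha_i(\omega)=0\}$.
Let $G'$ be the derived group of $G^\omega$, which is simply connected, and $T'$ the connected centre of $G^\omega$.
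We pull back along the isogeny $T'\times G'\to G^\omega$, and find $\chi_i^\omega(ag)=\varpi_i(a)\chi_i^\omega(g)$.

If $i\notin I_\omega$, then $\chi_i^\omega=1$ on $G'$, and these $\varpi_i$ are local coordinates on $T'$.
If $i\in I_\omega$, then $\chi_i^\omega|_{G'}$ is the $i$-th fundamental character plus characters of smaller highest weight.
So these functions differ from the fundamental characters of $G'$ by an invertible polynomial substitution.
The Jacobian matrix is block triangular, and (S3) applies.
\end{proof}

\begin{lemma}\label{lem:dense}
Let $h\in T$, and let $A\subseteq T$ be a subtorus on whose Lie algebra $\beta_1,\dots,\beta_k$ are linearly independent.
Then the $AN_H$-conjugates of $hv_h$ are dense in $hN_H$.
\end{lemma}

\begin{proof}
Suppose that $aw$ centralizes $hv_h$, with $a\in A$ and $w\in N_H$.
By the Jordan decomposition it centralizes both $h$ and $v_h$.
The first condition gives $w\in N_H\cap H_h$, and the second then gives $\beta_j(a)=1$ for all $j$.
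So the image of the stabilizer in $A$ has dimension at most $\dim A-k$.
The kernel of this projection lies in the centralizer of $v_h$ in $[H_h,H_h]$, which has dimension $k$.
Hence the orbit has dimension at least $\dim N_H$.
\end{proof}

\subsection{Invariant functions}

From now on, statements about the family $\chi_{i,n}$ refer to $i\in\Ifin$ and $n\ge1$.
Invariance always means invariance under conjugation.

\begin{lemma}\label{lem:iwahori}
Let $h\in T$.
\begin{enumerate}
\item The $\chi^\omega_{i,n}$ are algebraically independent on $h\big(N\cap G^\omega(\C[\![t]\!])\big)$.
\item If the simple roots of $G_h$ are linearly independent on $\ft^-$, then every $T^-N$-invariant regular function on $hN$ is a polynomial in the $\chi_{i,n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $g_0=hv_h$, formed in $H=G^\omega$.
By Lemma~\ref{lem:diff}, the Lie algebra of $G^\omega$ has an $r$-dimensional subspace $\fv$ on which $\eta\mapsto(d\chi_i^\omega(g_0\eta))_i$ is an isomorphism onto $\C^r$.
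Consider the slice
\[
\mathcal S=\Big\{g_0\exp\Big(\sum_{n\ge1}\eta_nt^n\Big)\ \Big|\ \eta_n\in\fv\Big\}.
\]
On $\mathcal S$, the function $\chi^\omega_{i,n}$ equals $d\chi_i^\omega(g_0\eta_n)$ plus a polynomial in $\eta_1,\dots,\eta_{n-1}$.
So the $\chi_{i,n}^\omega$ restrict to free generators of $\cO(\mathcal S)$.

(2) Take $\omega=0$.
By the last sentence, it suffices to show that an invariant function $f$ which vanishes on $\mathcal S$ is zero.
The image of $\Ad(g_0^{-1})-1$ has codimension $r$ in $\gfin$, and it is killed by the forms $\eta\mapsto d\chi_i(g_0\eta)$.
It is therefore a complement of $\fv$.
Let $\eta\in t\gfin[\![t]\!]$, $\xi\in\gfin$ and $n\ge1$.
Conjugating $g_0\exp(\eta)$ by $\exp(t^n\xi)$ changes $\eta$ by $t^n(\Ad(g_0^{-1})-1)\xi$, modulo $t^{n+1}$.
By induction on $n$, every loop with value $g_0$ at $t=0$ is $N$-conjugate to a point of $\mathcal S$.
Hence $f$ vanishes on all loops whose value at $t=0$ is $T^-\Nfin$-conjugate to $g_0$.
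These are dense in $hN$ by Lemma~\ref{lem:dense}.
\end{proof}

\begin{lemma}\label{lem:fibres}
Let $c\in T$ be central in $L$.
\begin{enumerate}
\item If $\ell\in L$ is regular, the $\chi_{i,n}$ are algebraically independent on $\ell N^1$.
\item For $\ell$ in a dense open subset of $cL^\phi$, every $T^-N^1$-invariant regular function on $\ell N^1$ is a polynomial in the $\chi_{i,n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Conjugation by $L$ preserves $N^1$, $T^-$ and the $\chi_{i,n}$.
So both properties depend only on the $L$-conjugacy class of $\ell$.

(1) By (S2), we may take $\ell=hv_h$, formed in $H=L$.
By Lemma~\ref{lem:dense} with $A=T$, the $TN_X$-conjugates of $\ell N^1$ are dense in $hN_XN^1=hN$.
A relation on $\ell N^1$ thus holds on $hN$, and it is trivial by Lemma~\ref{lem:iwahori} (1).

(2) A general element of $cL^\phi$ is conjugate to some $h\in cT^+$ such that $\alpha(h)\ne1$ for every root $\alpha$ of $G$ which is nonzero on $\ft^+$.
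For such $h$, the roots of $G_h$ vanish on $\ft^+$, so its simple roots are linearly independent on $\ft^-$.
Moreover, no root of $L$ takes the value $1$ on $h$.
Hence $w\mapsto h^{-1}whw^{-1}$ is an automorphism of the variety $N_X$, and
\[
N_X\times hN^1\to hN,\qquad(w,g)\mapsto wgw^{-1},
\]
is an isomorphism.
A $T^-N^1$-invariant function $f$ on $hN^1$ therefore extends, by $wgw^{-1}\mapsto f(g)$, to a $T^-N$-invariant regular function on $hN$.
Now apply Lemma~\ref{lem:iwahori} (2).
\end{proof}

\subsection{Lax vector fields}

Extend the invariant form of $\gfin$ to a $\C(\!(t)\!)$-bilinear form on $\fL$.
Define $\nabla\chi_i\colon G\to\gfin$ by $(\nabla\chi_i(g),\xi)=\Tr_{M_i}(g\xi)$.
This map is equivariant for conjugation; it is the generalized Cayley map of \cite{KM03}.
Let
\[
\pr\colon\fL\to\ft^-\oplus\fL_{\ge1}
\]
be the projection which kills the Lie algebra of $L^\phi$ and all elements of negative degree.
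It commutes with $\Ad(L)$.
For $\ell\in L$, define a vector field $\partial_{i,n}$ on $\ell N^1$ by
\[
\partial_{i,n}\,g=\xi_{i,n}(g)\,g-g\,\xi_{i,n}(g),\qquad\xi_{i,n}(g)=\pr\big(t^{-n}\nabla\chi_i(g)\big).
\]

\begin{lemma}\label{lem:lax}
If $f\in\cO(\ell N^1)$ is killed by infinitely many of the $\partial_{i,n}$, then $f$ is $T^-N^1$-invariant.
\end{lemma}

\begin{proof}
Choose $i$ such that $\partial_{i,n}f=0$ for infinitely many $n$, and $k$ such that $f$ factors through $\ell N^1/N^k$.
For $g\in\ell N^1$, consider the linear form
\[
\lambda_g(\xi)=\tfrac{d}{d\varepsilon}\big|_{\varepsilon=0}\,f\big(\exp(\varepsilon\xi)\,g\exp(-\varepsilon\xi)\big),\qquad\xi\in\ft^-\oplus\fL_{\ge1}.
\]
Since $T^-N^1$ is connected, it suffices to prove that $\lambda_g=0$.
As $N^k$ is normal in $LN^1$, the form $\lambda_g$ depends only on the coset $gN^k$.

The differential $\mathsf H_g$ of $\nabla\chi_i$ at $g$ is given by $(\mathsf H_g\eta,\xi)=\Tr_{M_i}(g\eta\xi)$.
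At $g=1$ this is the trace form of a nontrivial $\gfin$-module, so $\det\mathsf H$ is a nonzero regular function on $G$.
The coset $gN^k$ is $t$-adically open in $G(\C(\!(t)\!))$, hence Zariski dense.
We may therefore choose the representative $g$ so that $\mathsf H_g$ is an invertible $\C(\!(t)\!)$-linear endomorphism of $\fL$.

Suppose that $\partial_{i,n}f=0$.
For $\eta\in\fL_{\ge k}$ and $\varepsilon\in\C$ we have $\lambda_{g\exp(\varepsilon\eta)}=\lambda_g$, and so $\lambda_g\big(\xi_{i,n}(g\exp(\varepsilon\eta))\big)=0$.
Differentiating at $\varepsilon=0$ gives
\[
\lambda_g\big(\pr(t^{-n}\mathsf H_g\eta)\big)=0 .
\]
Given $\xi\in\ft^-\oplus\fL_{\ge1}$, the element $\eta=t^n\mathsf H_g^{-1}\xi$ lies in $\fL_{\ge k}$ for all large $n$.
Hence $\lambda_g(\xi)=0$.
\end{proof}

\begin{prop}\label{prop:classical}
Let $c\in T$ be central in $L$, and let $\ell\colon Y\to cL^\phi$ be an \'etale morphism from an irreducible affine variety.
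Regard the $\chi_{i,n}$ as functions and the $\partial_{i,n}$ as vertical vector fields on $Y\times N^1$, by identifying $\{y\}\times N^1$ with $\ell(y)N^1$.
\begin{enumerate}
\item The $\chi_{i,n}$ are algebraically independent over $\cO(Y)$.
\item A homogeneous function $f\in\cO(Y\times N^1)$ which is killed by infinitely many $\partial_{i,n}$ lies in $\cO(Y)[\chi_{i,n}]$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $Y^{\sf reg}$ be the open set where $\ell(y)$ is regular in $L$, or equivalently where $c^{-1}\ell(y)$ is regular in $L^\phi$.
By (S1), its complement has codimension at least $3$.
By Lemma~\ref{lem:fibres} (1), the monomials $\chi^\mm$ are linearly independent on the fibre over each point of $Y^{\sf reg}$.
This proves (1).

Let $d$ be the degree of $f$.
View $f$, and the finitely many $\chi^\mm$ with $e|\mm|=d$, as regular maps from $Y$ to the finite-dimensional space $\cO(N^1)_d$.
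By Lemmas~\ref{lem:lax} and~\ref{lem:fibres} (2), $f(y)$ lies in the span of the $\chi^\mm(y)$ for general $y$.
By Cramer's rule, $f=\sum c_\mm\chi^\mm$ with rational functions $c_\mm$ which are regular on $Y^{\sf reg}$.
Since $Y$ is smooth, they are regular on $Y$.
\end{proof}

\section{The semiclassical limit}\label{s:limit}

We now show that $\lT_{i,n}$ specializes to $\chi_{i,n}$, and that its Hamiltonian vector field is $2\partial_{i,n}$.
The integral form is of the kind introduced in \cite{DKP92}, see \cite{BeK96} for affine type.

\subsection{Integral forms}

Let $U^\pm_\A$ be the $\A$-subalgebras generated by the $E_i$ and by the $F_i$.
Their weight spaces are free of finite rank, and they reduce to $U(\n^\pm)$ \cite[Ch.~33]{Lus94}.
The quasi-classical limit of $R$ is the standard r-matrix \cite[Sec.~13]{Dri86}, \cite{EK08}.
Explicitly, for $\mu\neq0$,
\begin{equation}\label{eq:qcl}
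\Xi_\mu\in\hbar\,U^-_\A\ot U^+_\A,\qquad\ol{\hbar^{-1}\Xi_\mu}=2\,\Omega_\mu,
\end{equation}
where $\Omega_\mu$ is the canonical element of $\g_{-\mu}\ot\g_\mu$.

Let $\cU^\pm\subset U^\pm$ be the lattice dual to $U^\mp_\A$ under the Hopf pairing, and put $\cU_X^\pm=\cU^\pm\cap U_X^\pm$.
Consider the free $\A$-modules
\[
\wt\cP_\A=\cU_X^+\,\A[\Lambda]\,\cU^-,\qquad
\cP_\A=\cU_X^+\,\A[\Lambda^\phi]\,\cU^-,\qquad
B^\circ_\A=\cU_X^+\,\A[\Lambda^\phi]\,\cU_X^-,
\]
where $\A[\Lambda]$ is spanned by the $k_\lambda$.
Set $\wt T=\Hom(\Lambda,\C^\times)$, $\wt T^+=\Hom(\Lambda^\phi,\C^\times)$, and
\[
\wt Z=N_X^-\times\wt T\times N,\qquad Z=N_X^-\times\wt T^+\times N,\qquad Y=N_X^-\times\wt T^+\times N_X .
\]
The decomposition $N=N_XN^1$ identifies $Z$ with $Y\times N^1$.

\begin{lemma}\label{lem:form}
The lattices $\wt\cP_\A\supseteq\cP_\A\supseteq B_\A^\circ$ are $\A$-algebras which are commutative modulo $\hbar$.
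They reduce to $\cO(\wt Z)\supseteq\cO(Z)\supseteq\cO(Y)$.
At a point $(v,h,w)\in\wt Z$, the reductions of $(\Xi_X)_{21}$, $k_\lambda$ and $\Xi$ take the values $v$, $h(\lambda)$ and $w$.
\end{lemma}

\begin{proof}
The lattices $\A[\Lambda]U_\A^\pm$ are Hopf algebras over $\A$, and $q^c\in1+\hbar\A$ for $c\in\Q$.
By duality, $\A[\Lambda]\,\cU^\pm$ are Hopf algebras over $\A$.
The product of $\cU^\pm$ is dual to the coproduct of $U^\mp_\A$ with its Cartan factors removed, and this coproduct is cocommutative modulo $\hbar$.
So $\A[\Lambda]\,\cU^\pm$ is commutative modulo $\hbar$.
Moreover, $\cU^-$ reduces to the graded dual of $U(\n^+)$, which is $\cO(N)$, and $\Xi$ reduces to the tautological element.
The same applies to $\cU_X^+$, $N_X^-$ and $(\Xi_X)_{21}$.

Let $x\in\A[\Lambda]\,\cU_X^+$ and $y\in\A[\Lambda]\,\cU^-$.
The straightening rule of the Drinfeld double reads
\[
yx=\sum\zeta(x_{(1)},y_{(1)})\,x_{(2)}\,y_{(2)}\,\zeta'(x_{(3)},y_{(3)}),
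\]
where $\zeta,\zeta'$ are the Hopf pairing and its convolution inverse, in some order.
By \eqref{eq:qcl}, $\cU^+_\mu\subseteq\hbar U^+_\A$ for $\mu\ne0$.
Hence, on these lattices, $\zeta$ and $\zeta'$ are congruent modulo $\hbar$ to the product of the counits.
Therefore $yx-xy\in\hbar\wt\cP_\A$.
The other two lattices are the intersections of $\wt\cP_\A$ with $\cP$ and $B^\circ$.
\end{proof}

Consequently, $\cO(\wt Z)$ has the Poisson bracket $\{\bar x,\bar y\}=\ol{\hbar^{-1}[x,y]}$.

\subsection{Fundamental modules}

The following fact is well known.

\begin{lemma}\label{lem:fund}
After replacing $V_i$ by some $V_i(a)$, there is a weight-graded $\A$-lattice in $V_i$ which is stable under all $E_j,F_j$ and has the following property.
The semisimplification of its reduction is the evaluation at $t=1$ of a $G$-module $M_i$ with the same character as $V_i$.
\end{lemma}

\begin{proof}
For a suitable $a$, the module is defined over $\C(q)$ and has a global basis \cite[Thm.~5.17]{Kas02}.
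Hence the monomials in the $E_j,F_j$, applied to a vector $v$ of weight $\varpi_i$, span a lattice over the local ring of $\C[q]$ at $q=1$.
Extend scalars to $\A$.
The reduction is a finite-dimensional $\gfin[t^{\pm1}]$-module generated by $\bar v$.

The action factors through a finite sum of ideals $\bigoplus_b\gfin\ot\C[t]/(t-b)^k$, with $b\in\C^\times$.
For the copy of $\gfin$ in the $b$-th summand, $\bar v$ is a highest weight vector of some dominant weight $\lambda_b$, and $\sum_b\lambda_b=\varpi_i$.
So only one $\lambda_b$ is nonzero.
If $\lambda_b=0$, then $\bar v$ is killed by that copy of $\gfin$ and by all positive root vectors of that summand.
These generate the summand, which thus kills $\bar v$ and hence the whole module.
So a single point $b$ occurs, and a further twist by an element of $\C^\times$ moves it to $1$.
Finally, $\gfin\ot(t-1)\C[t]$ acts by zero on each composition factor.
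\end{proof}

We use these modules $M_i$ in Section~\ref{ss:parahoric}.
On $M_i$, evaluation at $z$ is conjugate to the substitution $t=z^e$, by a diagonal operator which we suppress from the notation.

\subsection{The limit of the transfer matrices}

The reduction $\bar u\in T$ equals $\bar c^{-1}$, so it is central in $L$.
For $(v,h,w)\in\wt Z$, denote the image of $h$ in $T$ by the same letter, and set
\[
g^-=\phi(h)\,v,\qquad g^+=h\,w,\qquad g=\bar u\,g^-g^+ .
\]
By Lemma~\ref{lem:form}, the evaluations of $J_{21}$ and $R$ on the lattice of Lemma~\ref{lem:fund} have entries with coefficients in $\wt\cP_\A$.
They reduce to $g^-$ and $g^+$.
Traces depend only on the semisimplification, so \eqref{eq:lT} gives
\begin{equation}\label{eq:limit}
\lT_{i,n}\in\cP_\A,\qquad\ol{\lT}_{i,n}=\chi_{i,n}(g).
\end{equation}

The element $g=\bar u\cdot\phi(h)v\phi(h)^{-1}\cdot\phi(h)h\cdot w$ depends only on the restriction of $h$ to $\Lambda^\phi$.
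So $g$ is defined on $Z$, and its restriction to $Y$ is a morphism $\ell\colon Y\to\bar uL^\phi$.
The map $h\mapsto\phi(h)h$ is an isogeny $\wt T^+\to T^+$, and $N_X^-T^+N_X$ is the big cell of $L^\phi$.
Hence $\ell$ is \'etale, and we are in the situation of Proposition~\ref{prop:classical}.

The next lemma is a version of the Lax form of the flows of class functions on a Poisson--Lie group \cite{STS85}.

\begin{lemma}\label{lem:bracket}
For all $f\in\cO(Z)$ we have $\{\chi_{i,n},f\}=2\,\partial_{i,n}f$.
\end{lemma}

\begin{proof}
We start from the identities
\[
R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12},\qquad J_{21}J_{23}R_{13}=R_{13}J_{23}J_{21}.
\]
The second is the part of degree $0$ in leg $2$ of the Yang--Baxter equation $R^\psi_{21}R^\psi_{23}R_{13}=R_{13}R^\psi_{23}R^\psi_{21}$.
Evaluate legs $2$ and $3$ on $V_i$, at $z$ and $y$ respectively.
All terms become power series in $z$ and $y/z$.
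By \eqref{eq:qcl}, $R_{23}=1+\hbar\sr$ and $J_{23}=1+\hbar\sj$, where $\sr$ and $\sj$ have coefficients in $\A$.
Hence
\begin{align*}
\hbar^{-1}[J_{21}R_{12},R_{13}]={}&J_{21}\big(\sr R_{13}R_{12}-R_{12}R_{13}\sr\big)\\
&+\big(R_{13}\,\sj J_{21}-J_{21}\,\sj R_{13}\big)R_{12}.
\end{align*}
The right-hand side reduces to
\[
g^-_2(\bar\sr-\bar\sj)\,g_2^+g_3^+-g_3^+\big(g_2^-g_2^+\,\bar\sr-\bar\sj\,g_2^-g_2^+\big).
\]
Pass to $M_i$ in both legs, multiply on the left by $\bar u_2$, and apply $\Tr_2$.
Since $\bar u_2$ commutes with $\bar\sj$, we obtain
\begin{equation}\label{eq:bracket}
\sum_n\{\chi_{i,n},g_3^+\}\,z^{en}=\Tr_2\big(g'_2(\bar\sr-\bar\sj)\big)\,g_3^+-g_3^+\,\Tr_2\big(g_2(\bar\sr-\bar\sj)\big),
\end{equation}
where $g'=g^+\bar ug^-=(\bar ug^-)^{-1}g\,(\bar ug^-)$.

The Cartan part of $\bar\sr-\bar\sj$ acts on a pair of weights by $(\lambda-\phi(\lambda),\mu)$, so it is twice the canonical element of $\ft^-\ot\ft^-$.
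By \eqref{eq:qcl}, the remaining part is $2\sum_{s(\mu)>0}\Omega_\mu$.
Thus $\bar\sr-\bar\sj=2\sum_k\xi^k\ot\xi_k$, where $\{\xi_k\}$ is a weight basis of $\ft^-\oplus\fL_{\ge1}$ and $\{\xi^k\}$ is the dual basis of the opposite subalgebra.
Duality here refers to the constant term of the form on $\fL$.
Since $\Tr_{M_i}(g\xi^k)=(\nabla\chi_i(g),\xi^k)$, the coefficient of $t^n=z^{en}$ in $\Tr_2(g_2(\bar\sr-\bar\sj))$ is $2\xi$, where $\xi=\xi_{i,n}(g)$.
By $L$-equivariance, the corresponding coefficient for $g'$ is $2\Ad(\bar ug^-)^{-1}(\xi)$.
The action of $\gfin$ on $M_i$ is faithful, so \eqref{eq:bracket} says that
\[
\{\chi_{i,n},g^+\}=2\Ad(\bar ug^-)^{-1}(\xi)\,g^+-2\,g^+\xi .
\]
Finally, $\lT_{i,n}$ commutes with $U^0$ and $B^\circ$.
So $\{\chi_{i,n},\cdot\}$ kills $\cO(Y)$ and the entries of $g^-$.
It is therefore a vertical vector field, and $\{\chi_{i,n},g\}=2(\xi g-g\xi)$.
\end{proof}

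\section{Centralizers of the leading terms}\label{s:cent}

In split type the weight spaces of $\cP$ are finite-dimensional, and Proposition~\ref{prop:graded} now follows by comparing dimensions.
In general they are infinite-dimensional, and two nested subspaces with the same reduction need not be equal.
We deal with this by cutting the weight spaces into finite-dimensional pieces.

\subsection{A family of filtrations}

Choose a basis of $\ft^+$ consisting of rational elements $\omega$ such that $\alpha_j(\omega)>0$ for all $j\in X$.
This is possible because $\ft^+$ contains the coroots of $X$.
Let $\mathsf D$ be the set of pairs $(\omega,\pm)$ with $\omega$ in this basis.
For $\beta\in\Ql_X^+$ and $\lambda\in\Lambda^\phi$, assign to $U^+_\beta k_\lambda U^-$ the \emph{multidegree}
\[
\big((\beta\pm\lambda)(\omega)\big)_{(\omega,\pm)\in\mathsf D}\in\Q^{\mathsf D}.
\]
For $d\in\Q^{\mathsf D}$, let $\cP^{\le d}$ be the sum of those subspaces whose multidegree is at most $d$ in every component.
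The decomposition is compatible with $\cP_\A$ and $B^\circ_\A$, and it induces algebra gradings on $\cO(Z)$ and $\cO(Y)$.
We use the superscript $\le d$ for all these algebras, and the subscript $\eta$ for the component of weight $\eta\in\Ql$.

Let $d_i\in\Q^{\mathsf D}$ have components $2\max_\mu(\pm\mu(\omega))$, where $\mu$ runs over the weights of $V_i$.
Put $d(\mm)=\sum m_{i,n}d_i$.

\begin{lemma}\label{lem:filt}\hfill
\begin{enumerate}\itemsep1mm
\item $\cP^{\le d}\cdot\cP^{\le d'}\subseteq\cP^{\le d+d'}$, and each $\cP_\eta^{\le d}$ is finite-dimensional.
\item $\lT_{i,n}\in\cP^{\le d_i}$.
\item If $c_\mm\in\cO(Y)$ and $\sum c_\mm\chi^\mm\in\cO(Z)^{\le d}$, then $c_\mm\in\cO(Y)^{\le d-d(\mm)}$ for all $\mm$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) When a product is reordered, the only correction terms replace a pair $F_j,E_j$, with $j\in X$, by $k_j^{\pm1}$.
This does not increase any component of the multidegree, since $\alpha_j(\omega)>0$.
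Next, adding the bounds on $(\beta+\lambda)(\omega)$ and $(\beta-\lambda)(\omega)$ bounds $\beta(\omega)$, which leaves finitely many $\beta$.
Then $|\lambda(\omega)|$ is bounded on a basis of $\ft^+$, which leaves finitely many $\lambda$.
The factor in $U^-$ has weight $\eta-\beta$, so it lies in a finite-dimensional space.

(2) Expand the trace \eqref{eq:lT} as
\[
\sum_{\mu,\mu'}\Tr_2\big((1\ot1_\mu u)\,J_{21}\,(1\ot1_{\mu'})\,R\big).
\]
A term vanishes unless $\mu'=\mu+\beta$ for some $\beta\in\Ql_X^+$, and this $\beta$ is unique.
Its coefficients then lie in $U^+_\beta k_\lambda U^-$ with $\lambda=\phi(\mu)+\mu'$.
Since $\phi(\omega)=\omega$, we get
\begin{equation}\label{eq:deg}
(\beta+\lambda)(\omega)=2\mu'(\omega),\qquad(\beta-\lambda)(\omega)=-2\mu(\omega).
\end{equation}

(3) Fix $(\omega,\pm)\in\mathsf D$ and consider only this component of the multidegree.
Let $\chi^{\sf top}_{i,n}$ be the homogeneous part of $\chi_{i,n}$ whose degree is the corresponding component of $d_i$.
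We claim that these functions are algebraically independent over $\cO(Y)$.

It is enough to check this on the fibre $N^1$ over the point $(1,1,1)\in Y$.
There only the terms with $\mu=\mu'$ survive.
By \eqref{eq:deg}, $\chi_{i,n}^{\sf top}(w)$ is the coefficient of $t^n$ in $\sum_\mu\Tr_{M_i}(1_\mu\bar uw)$, where $\mu$ runs over the weights maximizing $\pm\mu(\omega)$.
No root of $L$ vanishes on $\omega$, so $N\cap G^\omega(\C[\![t]\!])\subseteq N^1$.
On this subgroup, $\chi_{i,n}^{\sf top}(w)=\chi_{i,n}^{\pm\omega}(\bar uw)$.
The claim now follows from Lemma~\ref{lem:iwahori} (1).

By the claim, the top homogeneous parts of the summands $c_\mm\chi^\mm$ cannot cancel.
So the degree of the sum is the maximum of $\deg c_\mm+d(\mm)$, in the chosen component.
This holds for each element of $\mathsf D$, which proves (3).
\end{proof}

\subsection{Comparison of dimensions}

We use one elementary fact.
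If $E\subseteq\F^k$ is a subspace, then $E\cap\A^k$ reduces to a subspace of $\C^k$ of the same dimension.
This follows from Gaussian elimination, with pivots of least valuation.

\begin{proof}[Proof of Proposition~\ref{prop:graded}]
A nontrivial relation $\sum c_\mm\lT^\mm=0$ can be rescaled so that all $c_\mm$ lie in $B^\circ_\A$ and some $\bar c_\mm$ is nonzero.
By \eqref{eq:limit}, its reduction contradicts Proposition~\ref{prop:classical} (1).
This proves linear independence.

Let $\cZ\subseteq\cP$ be the centralizer of $\{\lT_{i,n}\}_{(i,n)\in\Pi}$.
It is graded by $\Ql$, because the $\lT_{i,n}$ are homogeneous.
Fix $\eta\in\Ql$ and $d\in\Q^{\mathsf D}$, and put $E=\cZ\cap\cP^{\le d}_\eta$.
By Lemma~\ref{lem:filt} (1) and (2), $E$ is finite-dimensional and
\begin{equation}\label{eq:lower}
E\supseteq\bigoplus_\mm(B^\circ)^{\le d-d(\mm)}_{\eta+|\mm|\delta}\;\lT^\mm .
\end{equation}
Let $x\in E\cap\cP_\A$.
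By Lemma~\ref{lem:bracket}, $\partial_{i,n}\bar x=0$ for all $(i,n)\in\Pi$.
By Proposition~\ref{prop:classical} (2), $\bar x\in\cO(Y)[\chi_{i,n}]$.
Comparing weights and using Lemma~\ref{lem:filt} (3), we obtain
\begin{equation}\label{eq:upper}
\ol{E\cap\cP_\A}\subseteq\bigoplus_\mm\cO(Y)^{\le d-d(\mm)}_{\eta+|\mm|\delta}\;\chi^\mm .
\end{equation}
The left-hand sides of \eqref{eq:lower} and \eqref{eq:upper} have the same dimension.
So do the right-hand sides, by Lemma~\ref{lem:form}.
Hence \eqref{eq:lower} is an equality.
The spaces $E$ span $\cZ$ as $\eta$ and $d$ vary, so $\cZ=\bigoplus_\mm B^\circ\,\lT^\mm$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Further questions}

We end with three points which the present argument does not settle.

\begin{enumerate}\itemsep1mm
\item Our two boundaries share their generalized Satake diagram.
The construction of \cite{AV24} also allows two different sets $X$ with the same $\tau$.
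A Weyl group element then enters the leading term, and Section~\ref{s:loop} would have to be adapted to other cosets in the loop group.
\item We take $q$ to be an indeterminate, and require the ratios $\gamma_i'/\gamma_i$ to have neither a zero nor a pole at $q=1$.
Both conditions come from the passage to $q=1$.
We do not know whether Theorem~\ref{thm:main} holds for every $q\in\C^\times$ which is not a root of unity.
\item Theorem~\ref{thm:main} concerns the universal algebra.
It does not assert that the image of $\cB$ is maximal commutative on a given finite chain, and it does not describe the spectrum.
The factorization of the K-matrix expected in \cite{ALPV26} would relate the free generators $\TM_{i,n}$ to boundary q-characters, and may give access to the spectrum.
\end{enumerate}

\end{document}
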